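# Centers of Muller–Roger–Yang skein algebras at all roots of unity, and the Azumaya locus of the Roger–Yang algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a basis of the center of the Muller–Roger–Yang skein algebra at a root of unity of any order, prove that the algebra is finite over its center, and compute its PI degree. For surfaces without boundary we identify the spectrum of the center with a moduli space of local systems. In genus at least two and for $q^4\ne1$, we prove that the Azumaya locus is exactly the smooth locus of this space, and we describe it explicitly.

## 1. Introduction

Let $\Sigma$ be a compact connected oriented surface of genus $g$ with $h\ge0$ boundary circles. Let $V=V_\partial\sqcup V_\circ$ be a nonempty finite set of boundary marked points and punctures that meets every boundary circle. We exclude discs with $|V|\le2$ and spheres with $|V|\le4$. Let $q$ be a root of unity of order $n$, and put
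$$N=n/\gcd(n,4),\qquad \zeta=q^N,\qquad r=3g-3+h+|V|.$$

Let $\mathcal S$ be the Muller–Roger–Yang algebra over $\mathbb C[v^{\pm1}:v\in V_\circ]$ [BKL, KMW]. For $h=0$ it is the Roger–Yang algebra. Let $S$ be its specialization at $v=1$, and let $Z$ be the center of $S$. Multiplying a tangle by $v^{1/2}$ for each end at $v$ gives an isomorphism
$$S\otimes\mathbb C[v^{\pm1/2}]\cong\mathcal S\otimes_{\mathbb C[v^{\pm1}]}\mathbb C[v^{\pm1/2}].$$
This base change is finite, free and étale. So our results on centers, PI degrees, smoothness and Azumaya points, which we state for $S$, carry over to $\mathcal S$.

### Previous results

- Karuo, Moon and Wong [KMW] found generators of the center for odd $n$, and proved that $\mathcal S$ is almost Azumaya when $h>0$. They left open the case of even $n$, finiteness over the center when $h=0$, and the description of the Azumaya locus.
- Huang and Wang [HW] constructed a Frobenius map when $4\nmid n$. For such $n$ they computed the center and the rank over it, provided the surface has a boundary marked point or an ordinary puncture (one at which arcs may not end; we do not consider these). This leaves out all orders divisible by $4$, and the Roger–Yang algebra at every order.
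- For skein algebras without arcs ending at punctures, centers are computed in [FKL1, FKL2, Yu1], and Azumaya loci are studied in [GJS, FKL2, KK, Yu2].

### The center

A *reduced multicurve* is a crossingless diagram with no trivial or peripheral component and with at most one end at each puncture. Let $\beta$ be a simple arc with distinct ends, at least one of them a puncture. We write $\beta^\circ$ for the curve surrounding it: a loop bounding a twice-punctured disc, or an arc bounding a once-punctured monogon. A *primitive curve* is a one-component reduced multicurve not of the form $\beta^\circ$.

A *system* $\lambda=\sum k_i\gamma_i$ consists of non-isotopic primitive curves, disjoint away from $V_\partial$, with positive integer weights. Let $T_k$ be the Chebyshev polynomial with $T_k(x+x^{-1})=x^k+x^{-k}$, and set
$$T(\lambda)=\prod_{\gamma_i\cap V_\partial=\emptyset}T_{k_i}(\gamma_i)\prod_{\gamma_i\cap V_\partial\ne\emptyset}\gamma_i^{k_i}.$$
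This is defined up to a power of $q^{1/2}$. We use the following notation.

- $\underline\lambda$ is the reduced multicurve with $k_i$ copies of $\gamma_i$, except that an arc $\beta$ of weight $2j+\epsilon$, $\epsilon\in\{0,1\}$, ending at a puncture contributes $j$ copies of $\beta^\circ$ and $\epsilon$ copies of $\beta$.
- $\lambda'$ is $\underline\lambda$ with its boundary ends pushed slightly forward along $\partial\Sigma$.
- $d_u(\lambda)$ is the number of ends of $\underline\lambda$ at $u\in V_\partial$.
- $\partial\lambda\subset V$ is the set of points where $\underline\lambda$ has an odd number of ends.
- $\delta_C$ is the sum of the boundary arcs of a boundary circle $C$.

Put $H=H_1(\Sigma,V;\mathbb Z/2)$. If $\partial\lambda=\emptyset$, define $\kappa_\lambda\in\operatorname{Hom}(H,\mathbb Z/2)$ by
$$\kappa_\lambda(\eta)=\lambda'\cdot\eta+\sum_{u\in V_\partial\cap\partial\eta}d_u(\lambda)/2 .$$
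For $h=0$ this is the class of $\underline\lambda$ in $H_1(\Sigma\setminus V;\mathbb Z/2)$. Define *admissible* systems and an integer $D$ as follows.

| order of $q$ | $\mu$ is admissible if | $D$ |
|---|---|---|
| $n$ odd | always | $N^r$ |
| $n\equiv2 \pmod 4$ | $\partial\mu=\emptyset$ or $\partial\mu=V$ | $2^{\lfloor(\lvert V\rvert-1)/2\rfloor}N^r$ |
| $4\mid n$ | $\partial\mu=\emptyset$ and $\kappa_\mu=0$ | $2^{g+\lvert V\rvert-1}N^r$ |

**Theorem A.** *The elements $T(N\mu+\sum_Cm_C\delta_C)$, with $\mu$ admissible and $0\le m_C<N$, form a basis of $Z$. The algebra $S$ is prime and affine, is a finite $Z$-module, and has PI degree $D$.*

By [BG1, III.1], every irreducible representation therefore has dimension at most $D$. Those of dimension $D$ correspond bijectively to the points of a dense open subset of $\operatorname{Spec}Z$, the *Azumaya locus*.

### The Azumaya locus

Now let $h=0$, $p=|V|$ and $\pi=\pi_1(\Sigma\setminus V)$, with peripheral elements $\ell_v$. Let $X$ be the variety of characters of representations $\rho:\pi\to SL_2(\mathbb C)$ with $\operatorname{tr}\rho(\ell_v)=-\zeta-\zeta^{-1}$ for all $v$.

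If $4\mid n$, these traces are $0$, so $\Gamma=\operatorname{Hom}(\pi,\pm1)$ acts on $X$. If $4\nmid n$, then $\zeta=\pm1$. In that case, for $x\in\mathbb C^2$ let $U(x)$ be the unipotent matrix $y\mapsto y+\det(x,y)x$, and let
$$\mathcal R=\{(\rho,(x_v)_{v\in V}):\rho(\ell_v)=-\zeta U(x_v)\},\qquad \mathcal M=\mathcal R/\!/SL_2,$$
with their reduced structures. The group $G=\{\pm1\}^V/\pm1$ acts on $\mathcal M$ by changing the signs of the $x_v$. Let $G'\subset G$ be trivial for odd $n$, and be generated by the changes of two signs for $n\equiv2\pmod4$.

**Theorem B.** *If $h=0$, then $\operatorname{Spec}Z\cong\mathcal M/G'$ when $4\nmid n$, and $\operatorname{Spec}Z\cong X/\Gamma$ when $4\mid n$.*

A point $z\in\operatorname{Spec}Z$ thus determines a semisimple representation $\rho$, up to conjugation and, if $4\mid n$, up to $\Gamma$. Call $z$ *good* if:

- for $n$ odd, some $\rho(\ell_v)$ is not scalar;
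- for $n\equiv2\pmod4$, no $\rho(\ell_v)$ is scalar if $p$ is odd, and at most one is scalar if $p$ is even;
- for $4\mid n$, $\rho$ is not conjugate into the normalizer of the diagonal torus.

**Theorem C.** *If $h=0$, then*
$$z\text{ is good}\ \Longrightarrow\ z\text{ is smooth}\ \Longrightarrow\ z\text{ is Azumaya}.$$
*The three conditions are equivalent if $g\ge2$ and $q^4\ne1$. They are also equivalent in every genus if $n\equiv2\pmod 4$ and $p\ge3$, or if $4\mid n$ and $p$ is odd.*

For example, if $g=0$ and $n,p$ are odd, then every point is good, so the Roger–Yang algebra is an Azumaya algebra.

**What is new.** For algebras with arcs ending at punctures, Theorem A is new whenever $4\mid n$. For the Roger–Yang algebra with $p\ge2$, the center is new for all even $n$, and finiteness and the PI degree are new for all $n$. Theorem C answers the question of [KMW] on the Azumaya locus for closed surfaces of genus at least two, and is new even for odd $n$. We do not determine the Azumaya locus when $h>0$, or in the cases not listed in Theorem C.

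## 2. Preliminaries

The relations of $S$ are the Kauffman bracket relations together with the following.

- A peripheral loop equals $q+q^{-1}$.
- Two ends at consecutive heights at a puncture equal $q^{1/2}$ and $q^{-1/2}$ times the two ways of joining them around it (the *puncture relation*).
- Exchanging consecutive heights at a point of $V_\partial$ multiplies by $q^{\pm1}$.
- A trivial arc at a point of $V_\partial$ is zero.

Reduced multicurves form a basis, also when $q^{1/2}$ is an indeterminate [BKL, Theorem 3.6, Proposition 6.2]. The algebra is graded by the homology class $[s]\in H$ and by the vector $d(s)\in\mathbb Z^{V_\partial}$.

The puncture relation gives the "square trick" of [KMW]. If both ends of $\beta$ are punctures, then $\beta^2=\beta^\circ+2$, so $T_{2j}(\beta)=T_j(\beta^\circ)$. If only one end is a puncture, then $\beta^2=\beta^\circ$ up to a power of $q^{1/2}$.

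On our surfaces $\beta^\circ$ determines $\beta$, so $\lambda\mapsto\underline\lambda$ is a bijection onto the reduced multicurves. Up to a unit, $T(\lambda)$ is $\underline\lambda$ plus terms with smaller weights on the same curves. Hence **the $T(\lambda)$ form a basis of $S$**.

### 2.1. Surfaces with boundary

Let $h>0$. Let $\Delta$ be a maximal collection of essential, non-isotopic, non-crossing simple arcs with both ends in $V_\partial$, including the boundary arcs. Its faces are triangles and once-punctured monogons, and every edge borders a triangle. We have $|\Delta|=2r+h$. Each monogon contains one arc to its puncture, its *spoke*. Let $\bar\Delta$ consist of $\Delta$ and the spokes.

Let $\nu_e(\lambda)$ be the geometric intersection number of $\lambda'$ with $e\in\Delta$. In a triangle with sides $e_1,e_2,e_3$, the *corner number* between $e_1$ and $e_2$ is $(\nu_{e_1}+\nu_{e_2}-\nu_{e_3})/2$. We use two known facts.

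**(B1)** [BKL, Theorem 5(b), for positive states; see also HW]. The map $\nu$ is a bijection from reduced multicurves onto the vectors in $\mathbb N^\Delta$ whose corner numbers in all triangles are nonnegative integers. The product of the basis elements with coordinates $k$ and $l$ is a power of $q^{1/2}$ times the one with coordinates $k+l$, plus terms of smaller total degree. In particular $S$ is a domain.

**(B2)** [Mu; BKL, Theorem 6.5]. For each $s\in S$ there is a monomial $x$ in $\bar\Delta$ such that $xs$ is a polynomial in $\bar\Delta$.

Order $\mathbb N^\Delta$ by total degree and then lexicographically. Let $\Lambda$ be the group generated by the image of $\nu$. For indeterminate $q$, the leading terms of $\underline\lambda\,\underline\mu$ and $\underline\mu\,\underline\lambda$ differ by a factor $q^{\omega(\lambda,\mu)}$. By associativity, $\omega$ is a skew biadditive form on $\Lambda$.

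Order the edge ends at each $u\in V_\partial$ from the incoming boundary arc to the outgoing one. We choose the forward direction on $\partial\Sigma$ so that, for $f,e\in\Delta$, the number $\omega(f,e)$ counts $+1$ whenever an end of $e$ comes after an end of $f$, and $-1$ whenever it comes before.

**Lemma 2.1.** *For an edge $e\in\Delta$ with ends $u,u'$, and for a spoke $\gamma$ starting at $u$,*
$$\omega(\lambda,e)=2\nu_e(\lambda)-d_u(\lambda)-d_{u'}(\lambda),\qquad \omega(\lambda,\gamma)=\nu_{\gamma^\circ}(\lambda)-d_u(\lambda).$$

*Proof.* The second formula follows from the first, since $\nu(\gamma^\circ)=2\nu(\gamma)$. Both sides of the first are additive in $\nu(\lambda)$, because $d_u$ is the coordinate of the boundary arc leaving $u$.

Suppose $\underline\lambda=f\in\Delta$. Then $f'$ meets $f$ once in the middle, and near each end it meets exactly the later edge ends. This gives the formula for $f$.

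It also shows that a corner number of $\sum k_f\nu(f)$ is the sum of the $k_f$ over the ends preceding that corner. (For a monogon bounded by $e$, use $\nu_e/2$ as the corner number.) So the $\nu(f)$ are linearly independent and span $\Lambda\otimes\mathbb Q$. ∎

### 2.2. Surfaces without boundary

Let $h=0$. Then $S=\bigoplus_JS_J$, where $J$ runs over the even subsets of $V$ and $S_J$ is spanned by the $T(\lambda)$ with $\partial\lambda=J$. The subalgebra $S^0=S_\emptyset$ is spanned by multiloops. It is the *sliced skein algebra* of [FKL2] with peripheral values $q+q^{-1}$. Write $t_\alpha$ for the trace function of $\alpha$ on $X$. We use the following results.

**(C1)** [BKL, Theorem 2(b)]. $\mathcal S$ is a domain. Hence no nonzero element of an $S_J$ is a zero divisor in $S$.

**(C2)** [FKL2, Theorem 3]. Modified Dehn–Thurston coordinates give an injection $\nu$ of the reduced multiloops into the nonnegative elements of an ordered group $\mathbb Z^{2r}$. If $\nu(x)$ denotes the largest value on the support of $x\in S^0\setminus0$, then $\nu(xy)=\nu(x)+\nu(y)$.

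**(C3)** [FKL2, Theorem 4]. $S^0$ is affine and finite over its center. If $4\nmid n$, the center is spanned by the $T(N\mu)$ with $\partial\mu=\emptyset$, and the PI degree is $N^r$. If $4\mid n$, one also requires $\underline\mu$ to meet every loop evenly, and the PI degree is $2^gN^r$.

**(C4)** [FKL2, Theorem 1 and §5; Wh]. The scheme $X$ is reduced, irreducible and normal, and the trace functions of reduced multiloops form a basis of $\mathcal O(X)$.

- If $4\nmid n$, then $Z(S^0)\cong\mathcal O(X)$ via $T_N(\alpha)\mapsto\pm t_\alpha$. For odd $n$ this uses a spin structure [Ba], which we choose on the closed surface $\Sigma$. The sign is then $-$ whenever $\alpha$ bounds a disc in $\Sigma$.
- If $4\mid n$, then $Z(S^0)\cong\mathcal O(X)^{H^1(\Sigma;\pm1)}$. On multiloops the isomorphism is $\prod T_N(\alpha_i)\mapsto\pm\prod t_{\alpha_i}$ (see also [Ma]).

In both cases $T_N(\alpha)^2\mapsto t_\alpha^2$.

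**(C5)** [FKL2, §11, extending GJS]. The Poisson bracket on $Z(S^0)$ obtained by deforming $q$ is a nonzero multiple of the Goldman bracket. It is nondegenerate on the smooth locus of $\operatorname{Spec}Z(S^0)$.

This bracket is induced from the center of the unsliced skein algebra, so it does not depend on how the peripheral values vary with $q$.

Finally, since $g\ge1$ or $p\ge5$, the essential nonperipheral simple loops span $H_1(\Sigma\setminus V;\mathbb Z/2)$, which is the dual of $H$.

## 3. Commutation rules

The statement for loops below is due to Bonahon–Wong and Lê [BW, Le]. Versions for arcs appear in [Ka, KMW, HW].

**Lemma 3.1.** *Let $s\in S$ be homogeneous, and write $\partial s\subset V$ for the boundary of $[s]$.*

1. *For a simple loop $\alpha$, $\;T_N(\alpha)s=\zeta^{2\alpha\cdot[s]}sT_N(\alpha)$.*
2. *For an essential simple arc $\gamma$ with both ends in $V_\partial$, $\;\gamma^Ns=\zeta^{2\gamma'\cdot[s]-d(\gamma)\cdot d(s)}s\gamma^N$.*
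3. *If $4\nmid n$, then $T(N\mu)s=\zeta^{|\partial\mu\cap\partial s|}sT(N\mu)$ for every system $\mu$.*
4. *If $4\mid n$ and $\partial\mu=\emptyset$, then $T(N\mu)s=(-1)^{\kappa_\mu([s])}sT(N\mu)$.*
5. *$T(\delta_C)$ is central.*

*Proof.* (1) Let $y$ be a strand crossing an annular neighborhood of $\alpha$, and let $\tau$ be the Dehn twist about $\alpha$. The Kauffman relation and the Chebyshev recursion give
$$T_k(\alpha)y=q^k\tau^ky+q^{-k}\tau^{-k}y,\qquad yT_k(\alpha)=q^{-k}\tau^ky+q^k\tau^{-k}y.$$
For $k=N$ these differ by the factor $\zeta^2=\pm1$. Place the strands of $s$ that cross the annulus at distinct heights, and move $T_N(\alpha)$ past them one at a time.

(2) Choose $\Delta$ containing $\gamma$. By Lemma 2.1 the formula holds for $s\in\bar\Delta$. The scalar is a character of the grading group, so the formula extends to all $s$ by (B2) and cancellation.

(5) The same argument applies, since $\omega(\delta_C,\cdot)=0$ on $\bar\Delta$ by Lemma 2.1.

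(3) Here $\zeta=\pm1$. Since $T_{kN}=T_k\circ T_N$ and $T_k$ has the parity of $k$, it suffices to treat one primitive curve of weight one. Loops and arcs with both ends in $V_\partial$ are covered by (1) and (2). An arc from $V_\partial$ to a puncture is a spoke of some $\Delta$, and the proof of (2) applies to it.

Let $\beta$ join two punctures. The puncture relation lets us move a strand crossing $\beta$ over an end of $\beta$, at the cost of a tangle with two new ends there. So we may assume that $s$ meets a disc neighborhood of $\beta$ only in strands $y$ that end at one of the two punctures, miss the interior of $\beta$, and lie at distinct heights.

Let $\sigma$ be the half twist along $\beta$. The puncture relation gives $\beta y=q^{1/2}\sigma y+q^{-1/2}\sigma^{-1}y$. Therefore
$$T_N(\beta)y=q^{N/2}\sigma^Ny+q^{-N/2}\sigma^{-N}y.$$
For $yT_N(\beta)$ the two coefficients are exchanged. So passing each such strand contributes a factor $\zeta$.

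(4) Arcs ending at punctures have even weight in $\mu$. By the square trick, (1) and (2) apply to the components of $\underline\mu$. Multiply the resulting factors and use $\zeta^2=-1$. ∎

Thus all the elements listed in Theorem A are central. They are distinct basis elements of $S$, so they are linearly independent.

## 4. Proof of Theorem A

### 4.1. Surfaces with boundary

**The center.** We use leading terms, as in [FKL1]. Take a central element and subtract from it all terms listed in Theorem A. Suppose the remainder is nonzero, with leading term $T(\lambda)$. Then
$$\omega(\lambda,f)\equiv0\pmod n\qquad\text{for all }f\in\bar\Delta.\tag{4.1}$$
We show that $T(\lambda)$ is on the list, which is a contradiction.

For the boundary arc $e$ from $u$ to $u'$ we have $\nu_e=d_u$. So Lemma 2.1 shows that $d_u(\lambda)$ is constant modulo $n$ along each boundary circle. Combining (4.1) for the three sides of a triangle shows that each corner number $c$ at $u$ satisfies
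$$4c\equiv2d_u(\lambda)\pmod n.\tag{4.2}$$
Hence all triangle corner numbers at points of $C$ have the same residue $m_C\in\{0,\dots,N-1\}$ modulo $N$.

The corner numbers of $\delta_C$ are $1$ at points of $C$ and $0$ elsewhere. So those of $\nu(\lambda)-\sum m_C\nu(\delta_C)$ are nonnegative multiples of $N$. By (B1),
$$\lambda=N\mu+\sum m_C\delta_C$$
for a system $\mu$. This $\mu$ satisfies (4.1), and hence (4.2), modulo $n/N$.

The number of ends of $\underline\mu$ at the puncture of a spoke $\gamma$ has the parity of $\nu_{\gamma^\circ}(\mu)$. If $n/N=2$, Lemma 2.1 therefore says that the number of ends has the same parity at all points of $V$. So $\mu$ is admissible.

If $n/N=4$, then all $d_u(\mu)$ are even by (4.2), and the congruences for spokes give $\partial\mu=\emptyset$. Lemma 2.1 now gives $\kappa_\mu([f])\equiv\omega(\mu,f)/2\equiv0\pmod2$ for $f\in\bar\Delta$. These arcs generate $H$, so $\mu$ is again admissible.

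**Finiteness.** The monoid in (B1) is finitely generated by Gordan's lemma, and every $T(n\lambda)$ is central. Induction on leading terms shows that $S$ is affine and finite over $Z$.

**PI degree.** By (B2), $S$ has the same division ring of fractions as the quantum torus generated by $\bar\Delta$, whose exponent lattice is identified with $\Lambda$ by $\nu$. So the square of the PI degree is the index of the sublattice $\Lambda_n\subset\Lambda$ defined by (4.1).

Let $\Lambda_\partial$ be spanned by the $\nu(\delta_C)$. Their corner numbers show that $\Lambda_\partial$ is a direct summand of rank $h$. The argument above gives $\Lambda_n=N\Lambda_{n/N}+\Lambda_\partial$. Hence
$$[\Lambda:\Lambda_n]=N^{2r}[\Lambda:\Lambda_{n/N}].$$
The map $\partial$ sends $\Lambda$ onto the even subsets of $V$. This gives $[\Lambda:\Lambda_2]=4^{\lfloor(|V|-1)/2\rfloor}$ and $[\Lambda:\Lambda_4]=2^{|V|-1}|\kappa(\ker\partial)|$.

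Let $\bar\Sigma$ be $\Sigma$ with its boundary capped by discs. Since $\omega(\cdot,\delta_C)=0$, each $\kappa_\mu$ kills the boundary circles. So it lies in
$$H^1(\bar\Sigma,V;\mathbb Z/2)\cong H_1(\bar\Sigma\setminus V;\mathbb Z/2).$$
This group has order $2^{2g+|V|-1}$. It is generated by nonseparating loops and by small circles $\ell_v$ around the points $v\in V$. The map $\kappa$ is onto it, for the following reasons.

- For a nonseparating loop $\alpha$, we have $\kappa_\alpha=[\alpha]$.
- For an arc $\beta$ from $u\in V_\partial$ to $v\ne u$, we have $\kappa_{2\beta}=\ell_u+\ell_v$.
- The sum of the three sides of a triangle maps to $\ell_{u_1}+\ell_{u_2}+\ell_{u_3}$, where the $u_i$ are its corners.

Thus $[\Lambda:\Lambda_4]=4^{g+|V|-1}$, and the PI degree is $D$.

### 4.2. Surfaces without boundary

**Lemma 4.1.** *If $4\nmid n$, then $S$ is a domain, and the centralizer of $S^0$ in $S$ is spanned by the $T(N\mu)$.*

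*Proof.* For $0\ne x\in S_J$ put $\nu(x)=\nu(x^2)/2$. This extends $\nu$ from $S^0$. Let $0\neq f\in S_J$ commute up to sign with every $S_{J'}$; Lemma 3.1(3) provides such elements. Then $xf\in S^0$ and $(xf)^2=\pm x^2f^2$, so
$$\nu(xf)=\nu(x)+\nu(f).$$
It follows that $\nu$ satisfies the ultrametric inequality on $S_J$. Applying the same formula to $(xf)(x'f')=\pm xx'ff'$ gives $\nu(xx')=\nu(x)+\nu(x')$ for $x'\in S_{J'}$.

The values $\nu(T(\lambda))=\nu(T(2\lambda))/2$ are pairwise distinct. So taking the largest value on the support defines a valuation on $S$, and $S$ is a domain.

The centralizer of $S^0$ is graded by $J$ and contains every $T(N\mu)$. Suppose it contains some $0\ne x\in S_J$ with no term of this form, and let $T(\lambda)$ be the leading term of $x$. Then $x^2\in Z(S^0)$ has leading term $T(2\lambda)$. By (C3), $N$ divides all weights of $2\lambda$. Since $N$ is odd, it divides all weights of $\lambda$, a contradiction. ∎

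**The center.** First, $Z$ lies in the span of the $T(N\mu)$, with $\partial\mu=\emptyset$ if $4\mid n$. For $4\nmid n$ this is Lemma 4.1. For $4\mid n$, let $x\ne0$ be central and $H$-homogeneous. Lemma 3.1(1) and (C1) give $\alpha\cdot[x]=0$ for all essential nonperipheral loops $\alpha$. So $[x]=0$, hence $x\in Z(S^0)$, and (C3) applies.

Now let $x=\sum c_\mu T(N\mu)$ be central, and let $s$ be a primitive curve. Write $\epsilon_\mu(s)$ for the sign in Lemma 3.1(3) or (4). Then
$$0=xs-sx=s\sum c_\mu(\epsilon_\mu(s)-1)T(N\mu).$$
By (C1), $c_\mu\neq0$ forces $\epsilon_\mu(s)=1$ for all $s$. The classes $[s]$ generate $H$, so $\mu$ is admissible.

**Finiteness.** Put $Z^0=Z\cap S^0$. If $4\nmid n$, then $Z^0=Z(S^0)$. If $4\mid n$, then $Z(S^0)$ is graded, through $\kappa$, by the group of order $2^{p-1}$ spanned by the peripheral classes. All its graded pieces are nonzero, and $Z^0$ is the piece of degree zero. In both cases (C3) shows that $Z^0$ is affine and $S^0$ is finite over it.

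Multiplication by a nonzero element of $S_J$ gives $Z^0$-linear injections $S_J\to S^0$ and $S^0\to S_J$. So $S_J$ is a finite $Z^0$-module of the same rank as $S^0$. Hence $S$ is affine and finite over $Z$.

**Primeness.** Only the case $4\mid n$ remains. There $Z\subset S^0$ is a domain. The algebra $S\otimes_Z\operatorname{Frac}Z$ is finite dimensional and graded by the sets $J$, and its nonzero homogeneous elements are invertible. Its radical is graded, hence zero. Its center is a field, so it is simple. Thus $S$ is prime.

**PI degree.** If $4\nmid n$, then $\operatorname{rank}_{Z^0}S=2^{p-1}N^{2r}$. Each nonzero $Z\cap S_J$ has rank one over $Z^0$, so
$$\operatorname{rank}_{Z^0}Z=|G/G'|.\tag{4.3}$$
This number is $2^{p-1}$ for odd $n$. For $n\equiv2\pmod4$ it is $1$ or $2$, according as $p$ is odd or even. If $4\mid n$, then $\operatorname{rank}_ZS=2^{p-1}\cdot2^{2g}N^{2r}\cdot2^{p-1}$. In each case $\operatorname{rank}_ZS=D^2$. This proves Theorem A. ∎

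## 5. The spectrum of the center

From now on $h=0$.

**Proof of Theorem B.** If $4\mid n$, then $Z$ is spanned by the products $\prod T_N(\alpha_i)$ over multiloops that vanish in $H_1(\Sigma\setminus V;\mathbb Z/2)$. By (C4), $Z\cong\mathcal O(X)^\Gamma$.

Let $4\nmid n$. By the first fundamental theorem of invariant theory, $\mathcal O(\mathcal M)$ is generated by traces and by the functions $\det(x_v,\rho(\gamma)x_w)$ with $\gamma\in\pi$. We have
$$\operatorname{tr}(U(x)M)=\operatorname{tr}M+\det(x,Mx),\qquad \operatorname{tr}(U(x)U(y))=2-\det(x,y)^2.\tag{5.1}$$
So the functions with $v=w$ lie in $\mathcal O(X)$. The others correspond, up to sign, to paths from $v$ to $w$. The identity $M+M^{-1}=(\operatorname{tr}M)\,I$ removes self-crossings of a path. Hence $\mathcal O(\mathcal M)$ is generated over $\mathcal O(X)$ by the functions $f_\beta$ of simple arcs $\beta$ with distinct ends. By (5.1) and (C4),
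$$f_\beta^2=2-t_{\beta^\circ}=2+T_N(\beta^\circ)=T_N(\beta)^2.\tag{5.2}$$

The ring $\mathcal O(\mathcal M)^{G'}$ is spanned over $\mathcal O(X)$ by the $G'$-invariant monomials in the $f_\beta$. By Theorem A and Lemma 3.1(3), $Z$ is spanned over $\mathcal O(X)$ by the corresponding monomials in the $T_N(\beta)$. Corresponding monomials have the same square up to sign.

The map $\mathcal M\to X$ is finite and surjective, and its fibers are $G$-orbits. Indeed, $U(x)$ determines $x$ up to sign, and over a reducible character all $f_\beta$ vanish.

Choose an irreducible component $Y$ of $\mathcal M/G'$ that maps onto $X$. The domains $\mathcal O(Y)$ and $Z$ are generated over $\mathcal O(X)$ by square roots of the same elements. Embedding both in an algebraic closure of $\mathbb C(X)$ shows that they are isomorphic over $\mathcal O(X)$. By (4.3), $Y\to X$ has degree $|G/G'|$, so $Y$ contains the whole generic fiber. Hence $Y$ is $G$-stable, and $Y=\mathcal M/G'$. ∎

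**Good points are smooth.** Let $4\mid n$. An irreducible character is fixed by a nontrivial element of $\Gamma$ exactly when the representation is conjugate into the normalizer of the torus. So at a good point $\rho$ is irreducible and $\Gamma$ acts freely. The variety $X$ is smooth at irreducible characters when the peripheral traces differ from $\pm2$ [FKL2]. Hence $z$ is smooth.

Let $4\nmid n$. At a good point some $\rho(\ell_v)$ is not diagonalizable, so the semisimple representation $\rho$ is irreducible. The variety $\mathcal R\subset SL_2^{2g}\times(\mathbb C^2)^p$ is defined by
$$\prod_i[A_i,B_i]\prod_v(-\zeta U(x_v))=1.$$
At every $x$, including $0$, the image of $dU$ is the tangent space to the conjugacy class of $U(x)$. So the usual computation [Go] applies: the cokernel of the differential of this equation is dual to the centralizer of $\rho$ in $\mathfrak{sl}_2$, which is zero. Thus $\mathcal R$ is smooth at $(\rho,x)$.

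The $SL_2$-orbit of $(\rho,x)$ is closed, and it is free because $x\ne0$. By Luna's slice theorem $\mathcal M$ is smooth there. A sign change fixes this point of $\mathcal M$ only if it is constant on $\{v:x_v\ne0\}$. At a good point no nontrivial element of $G'$ has this property. Hence $z$ is smooth. ∎

**Smooth points are Azumaya.** We follow the method of [GJS, FKL2]. The algebra with indeterminate $q^{1/2}$ is a free deformation of $S$, so $S$ is a Poisson order over $Z$. By [BG2, Theorem 4.2], the isomorphism type of $S/\mathfrak m_zS$ is constant along symplectic leaves. The smooth locus of $\operatorname{Spec}Z$ is connected and meets the Azumaya locus, so it suffices to show that it is symplectic.

On a smooth variety of even dimension, a bracket degenerates along the zero set of its Pfaffian. It is therefore enough to prove nondegeneracy outside a subset of codimension two. The variety $W=\operatorname{Spec}Z(S^0)$ is normal by (C4), so by (C5) it is smooth and symplectic outside codimension two.

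If $4\nmid n$, there is a finite Poisson map $\operatorname{Spec}Z\to W$. At a smooth point over a symplectic point, the Poisson bivector pushes forward to a nondegenerate bivector in the same dimension, so it is nondegenerate.

If $4\mid n$, then $\operatorname{Spec}Z$ is the quotient of $W$ by a finite group acting faithfully. This group preserves the bracket, because a bracket extends uniquely to a finite field extension. The fixed loci of its nontrivial elements in the symplectic locus are symplectic submanifolds, so they have codimension at least two. Away from them the quotient is symplectic. ∎

## 6. Azumaya points are good

Let $z$ be an Azumaya point with semisimple representation $\rho$. Write $S/\mathfrak m_zS=\operatorname{End}(E)$.

### 6.1. Finite stabilizers

Suppose that $f\neq0$ is $H$-homogeneous and satisfies $fs=\chi(s)f$ for all $s$, where $\chi$ is a sign automorphism of the $H$-grading. Then $\chi$ fixes $Z$. By the Skolem–Noether theorem over the local ring of $z$, there is $u\in S$ that is invertible on $E$ and satisfies $us=\chi(s)u$.

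**Lemma 6.1.** *If $n\equiv2\pmod4$ and $p\ge3$, then $z$ is good. If $4\mid n$, then the stabilizer of $[\rho]$ in $\Gamma$ is trivial.*

*Proof.* Let $n\equiv2\pmod4$. For distinct punctures $v,w$, take $f=T_N(\beta)$ with $\beta$ an arc from $v$ to $w$. Then $u$ centralizes $S^0$. By Lemma 4.1 and the sign comparison of §4.2, $u$ is a combination of elements $T(N\mu)$ with $\partial\mu=\{v,w\}$ or $\partial\mu=V\setminus\{v,w\}$. The second option requires $p$ to be even.

One of these elements acts nontrivially on $E$. It acts invertibly, since its kernel is a submodule. For each arc $\gamma$ of odd weight in $\mu$, the element $T_N(\gamma)$ divides $T(N\mu)$, so $f_\gamma^2(z)\ne0$ by (5.2). Thus $\rho$ is not scalar at any puncture of $\partial\mu$.

Let $J_0$ be the set of punctures with scalar monodromy. We have shown that for every pair $\{v,w\}$, either $J_0$ misses the pair, or $p$ is even and $J_0$ is contained in it. For $p\ge3$ this implies that $z$ is good.

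Now let $4\mid n$. Take $f=T_N(\alpha)$ for an essential nonperipheral simple loop $\alpha$. Then $u$ commutes with $f$, the elements $u^2$ and $uf$ are central, and $u^2(z)\ne0$. In $\mathbb C(X)$ we have $u^2=(uf/t_\alpha)^2$. Since $X$ is normal, $uf/t_\alpha$ is a regular function, and it does not vanish at $[\rho]$. An element $\sigma\in\Gamma$ multiplies this function by $\sigma(\alpha)$. So if $\sigma$ fixes $[\rho]$, then $\sigma(\alpha)=1$ for all $\alpha$, and $\sigma=1$. ∎

When $4\mid n$ and $p$ is odd there are no reducible characters, since a product of an odd number of factors $\pm i$ is not $1$. So Lemma 6.1 proves the last sentence of Theorem C. It also reduces the rest of Theorem C to the following statement.

**Proposition 6.2.** *Let $g\ge2$ and $N>1$. A point of $\operatorname{Spec}Z$ is not Azumaya if*

- *(a) $4\nmid n$ and every $\rho(\ell_v)$ is scalar, or*
- *(b) $4\mid n$ and $\rho$ is reducible.*

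A power of a point-pushing map fixes such a point. If the point were Azumaya, this map would be implemented by an operator on $E$. We will use ladder operators to show that this operator has infinitely many eigenvalues.

### 6.2. Ladder operators in a four-holed sphere

Formulas of the following kind are used in [Yu2]. We derive the version we need, over a local ring.

Consider a four-holed sphere with boundary curves $a,b,a',b'$, and a curve $c$ separating $\{a,b\}$ from $\{a',b'\}$. Let $y_k$, $k\in\mathbb Z$, be the curves meeting $c$ twice, indexed by half twists about $c$. Put
$$Q=q^2,\qquad P=ab+a'b',\qquad \Omega=aba'b'+a^2+b^2+a'^2+b'^2.$$
Let $R_k$ be $aa'+bb'$ for even $k$ and $ab'+a'b$ for odd $k$. With suitable indexing, the relations of Bullock and Przytycki [BP] are
$$cy_k=Qy_{k+1}+Q^{-1}y_{k-1}+R_{k+1},\tag{6.1}$$
$$y_{k-1}y_{k+1}-Q^{-2}y_k^2=Q^2c^2+QPc+Q^{-1}R_ky_k+\Omega-(Q+Q^{-1})^2,\tag{6.2}$$
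together with their mirror images, obtained by reversing products and inverting $Q$. Write $\{x\}=x-x^{-1}$ and $\Psi(m,a,b)=m^2+a^2+b^2+mab-4$.

**Lemma 6.3.** *Let this skein algebra act linearly on a module over a commutative local $\mathbb C$-algebra $O$ with residue field $\mathbb C$, with the boundary curves acting by scalars. For $K\in O^\times$ whose residue is not a root of unity, let $E_K=E_{1/K}=\ker(c-K-K^{-1})$. There are maps $Y_K:E_K\to E_{Q^2K}$ and scalars $e_k$, depending on $K$ and on the parity of $k$, such that*
$$y_k|_{E_K}=(QK)^kY_K+(Q/K)^kY_{1/K}+e_k.\tag{6.3}$$
*With $m=QK+(QK)^{-1}$, they satisfy*
$$Y_{1/(Q^2K)}\,Y_K=\frac{\Psi(m,a,b)\,\Psi(m,a',b')}{\{K\}\{QK\}^2\{Q^2K\}}.\tag{6.4}$$

*Proof.* Write $c$ also for the scalar $K+K^{-1}$, and put $\theta=Q+Q^{-1}$. On $E_K$, the mirror image of (6.1) is the recurrence
$$Q^{-1}y_{k+1}+Qy_{k-1}+R_{k+1}=(K+K^{-1})y_k.$$
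Its characteristic roots $QK^{\pm1}$ differ by a unit. It has the particular solution
$$e_k=\frac{cR_{k+1}+\theta R_k}{c^2-\theta^2}.$$
This gives (6.3). Substituting into (6.1) shows that $Y_K$ maps into $E_{Q^2K}$.

Let $w(K)$ be the left side of (6.4). Substitute (6.3) into (6.2) and its mirror image, for even $k$. Each side is a sum of geometric sequences in $k$, and the ratio of each nonconstant one differs from $1$ by a unit. We may therefore equate the constant parts. With $w_\pm=\{Q^2K^{\pm1}\}w(K^{\pm1})$, this gives
$$Kw_++K^{-1}w_-=F(Q),\qquad -K^{-1}w_+-Kw_-=F(Q^{-1}),$$
where
$$F(t)=t^2c^2+tPc+t^{-1}R_0e_0+t^{-2}e_0^2-e_1^2+\Omega-\theta^2.$$
Hence $c\{K\}w_+=KF(Q)+K^{-1}F(Q^{-1})$. Using $R_0=ce_1-\theta e_0$, we obtain
$$\{K\}w_+=m^2-4+mP+\Omega-(e_0-Q^{-1}Ke_1)(e_0-QK^{-1}e_1).$$
The last two factors equal $-(Q^{-1}R_1+KR_0)/\{QK\}$ and $(QR_1+K^{-1}R_0)/\{QK\}$. Since $\{QK\}^2=m^2-4$,
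$$\{K\}\{QK\}^2w_+=(m^2-4)(m^2-4+mP+\Omega)+R_0^2+mR_0R_1+R_1^2.$$
Expanding shows that the right side is $\Psi(m,a,b)\Psi(m,a',b')$. ∎

### 6.3. Proof of Proposition 6.2

Write
$$\pi=\Big\langle a_i,b_i,\ell_1,\dots,\ell_p\ \Big|\ \prod a_ib_ia_i^{-1}b_i^{-1}\prod\ell_j=1\Big\rangle.$$
The curves $a=a_1$, $b=a_2$, $\ell_1$ and $c'=a_1a_2\ell_1$ bound an embedded four-holed sphere. In it, $c=a_1a_2$ separates $\{a,b\}$ from $\{\ell_1,c'\}$.

**Step 1. Reduction to very general $\rho$.** The non-Azumaya locus is closed, so it suffices to treat a dense set of points.

In case (a), the characters in question form the character variety of solutions of $\prod[A_i,B_i]=(-\zeta)^p$. This variety is irreducible for $g\ge2$ [RBC, Hi]. Exactly one point of $\operatorname{Spec}Z$ lies over each such character, since all $f_\beta$ vanish there.

The traces of $a,b,c$ are algebraically independent on this variety. To see this in genus two, glue irreducible representations of two pairs of pants with boundary traces $(t_a,t_b,t_c)$ and $(t_a,t_b,\pm t_c)$. In higher genus, send the other handles to $1$. So we may assume that eigenvalues of $\rho(a),\rho(b),\rho(c)$ are multiplicatively independent. In particular $\rho$ is irreducible.

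In case (b), $p$ is even and the diagonal representations form finitely many copies of $(\mathbb C^\times)^{2g}$. We may assume that eigenvalues of the $2g$ matrices $\rho(a_i),\rho(b_i)$ are multiplicatively independent.

Suppose, for a contradiction, that such a point $z$ is Azumaya.

**Step 2. Eigenspaces.** Let $(O,\mathfrak n)$ be the completed local ring of $Z$ at $z$. Then $S\otimes_ZO=\operatorname{End}_O(\hat E)$ for a free module $\hat E$ lifting $E$. Each $\gamma\in\{a,b,c,c'\}$ satisfies $T_{2N}(\gamma)=t_\gamma^2-2$, and this equation has distinct roots modulo $\mathfrak n$. By Hensel's lemma, $\hat E$ is a direct sum of joint eigenspaces of these four curves.

Choose a nonzero joint eigenspace, on which
$$a=A+A^{-1},\quad b=B+B^{-1},\quad c=K+K^{-1},\quad c'=L+L^{-1},$$
with $A,B,K,L\in O^\times$. At $z$, the number $K^{2N}$ is an eigenvalue of $\rho(c)^2$, and similarly for $A,B,L$. So none of their residues is a root of unity. After inverting some of them, we may assume that $K^{4N}=L^{4N}$ at $z$, and in case (b) also that $K^{2N}=(AB)^{2N}$ at $z$.

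Put $K_j=q^{4j}K$. Let $\hat E_j$ be the joint eigenspace with parameters $(A,B,K_j,L)$. Lemma 6.3 gives maps
$$F_j=Y_{K_j}:\hat E_j\to\hat E_{j+1},\qquad G_j=Y_{1/K_{j+1}}:\hat E_{j+1}\to\hat E_j,$$
whose composite $G_jF_j$ is a scalar $w_j\in O$. We have the identity
$$\Psi(x+x^{-1},A+A^{-1},B+B^{-1})=x^{-2}\prod_{\pm,\pm}(x+A^{\pm1}B^{\pm1}).$$
Since $\ell_1=q+q^{-1}$, it follows that $w_j$ is a unit times
$$\prod_{\pm,\pm}(q^2K_j+A^{\pm1}B^{\pm1})\ \prod_{\pm,\pm}(q^2K_j+q^{\pm1}L^{\pm1}).\tag{6.5}$$

**Step 3. We may assume that, for each $j$, at most one factor of (6.5) vanishes at $z$.** In the second product only the factors $q^2K_j+q^{\pm1}L$ can vanish. They cannot both vanish, because $q^2\ne1$. In case (a) no factor of the first product vanishes, so we are done.

In case (b), the only factor of the first product that can vanish is $q^2K_j+AB$. It does so for at most one $j$ modulo $N$. The second product also vanishes for at most one $j$ modulo $N$, since $q^2$ is not a power of $q^4$. If the two indices coincide, replacing $A$ by $q^4A$ separates them, because $N>1$. We must check that the new joint eigenspace is nonzero.

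Let $f$ belong to the polynomial ring $\mathcal C=\mathbb C[a,b,c,c']\subset S$. Since $Z=\mathcal O(X)^\Gamma$ is normal, the coefficients of the reduced characteristic polynomial of $f$ lie in $Z$. They are fixed by the Dehn twist about any loop that can be made disjoint from $a,b,c,c'$. A multiloop that meets a loop essentially has infinite orbit under the twist about it. So the coefficients involve only parallel copies of $a,b,c,c'$. By Theorem A they lie in
$$\mathcal C\cap Z\subset\mathbb C[T_N(a),T_N(b),T_N(c),T_N(c')].$$

Let $\mathbf x\in\mathbb C^4$ be our joint eigenvalue on $E$, and let $\mathbf x'$ be obtained from it by $A\mapsto q^4A$. The coefficients take the same values at $\mathbf x$ and $\mathbf x'$. Evaluating the Cayley–Hamilton identity at $\mathbf x'$ shows that $f(\mathbf x')$ is an eigenvalue of $f$ on $E$. This holds for every $f\in\mathcal C$, so $\mathbf x'$ is a joint eigenvalue.

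**Step 4. No $w_j$ lies in $\mathfrak n^2$.** By Step 3, it suffices to find a tangent vector at $z$ that moves $K/L$ and, in case (b), one that moves $K/(AB)$.

*Case (a).* The map $(A_i,B_i)\mapsto\prod[A_i,B_i]$ is a submersion at the irreducible representation $\rho$. So there is a formal curve in $\mathcal R$ with $x_1=\tau x$, with the other $x_v$ zero, and with representation depending only on $\tau^2$. The element $-1\in SL_2$ replaces $\tau$ by $-\tau$. Hence invariant functions restrict to series in $\tau^2$, and the coefficient of $\tau^2$ defines a tangent vector at $z$.

Choose $x$ with $\det(x,\rho(c)x)\ne0$. By (5.1), this vector moves $t_c+\zeta t_{c'}$, a function that vanishes at $z$. It therefore moves $\operatorname{tr}\rho(c^4)-\operatorname{tr}\rho(c'^4)$, which equals $K^{4N}+K^{-4N}-L^{4N}-L^{-4N}$. Hence it moves $K/L$.

*Case (b).* The group $\pi$ is free on $a_i,b_i,\ell_1,\dots,\ell_{p-1}$. Let $e$ be one of these generators, with $\rho(e)=\operatorname{diag}(\xi_e,\xi_e^{-1})$. Replace $\rho(e)$ by
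$$\begin{pmatrix}\xi_e+\varepsilon&1\\(\xi_e^{-1}-\xi_e)\varepsilon&\xi_e^{-1}-\varepsilon\end{pmatrix},\qquad\varepsilon^2=0,$$
and keep the other generators fixed. This defines a tangent vector $\partial_e$ at $[\rho]$ to the full character variety of $\pi$. It fixes the traces of all the free generators. Direct calculation gives
$$\partial_{a_1}t_c=\{\xi_{a_2}\}\ne0,\qquad \partial_{\ell_1}t_{c'}=\{\xi_{a_1}\xi_{a_2}\}\ne0,\qquad \partial_{\ell_1}t_c=0,$$
$$\partial_{b_1}t_{\ell_p}=\pm i\,\{\xi_{a_1}^2\}\{\xi_{b_1}\}\ne0.$$
The vector $\partial_{b_1}$ fixes the traces of $a,b,c,c'$. So we can add multiples of it to $\partial_{a_1}$ and $\partial_{\ell_1}$ to make them fix $t_{\ell_p}$, that is, to make them tangent to $X$. The first then moves $K$ but not $A$ or $B$. The second moves $L$ but not $K$. Their images in $X/\Gamma$ are the required vectors.

Write bars for reduction modulo $\mathfrak n$. We deduce that
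$$\ker\bar F_j\subset\operatorname{im}\bar G_j\qquad\text{for all }j.\tag{6.6}$$
If $w_j$ is a unit, the kernel is zero. Otherwise choose a tangent vector $\xi$ with $\xi(w_j)\ne0$. Differentiating $G_jF_j=w_j$ in bases of the free modules $\hat E_j$ gives $\xi(G_j)\bar F_j+\bar G_j\xi(F_j)=\xi(w_j)$, which implies (6.6).

**Step 5. The contradiction.** The mapping class $\phi=\tau_c\tau_{c'}^{-1}$ pushes the first puncture around a loop. It acts trivially on $\pi$ modulo the normal closure of $\ell_1$, up to conjugation. The matrix $\rho(\ell_1)$ has finite order and is central in the image of $\rho$. Hence $[\rho]$ has finite $\phi$-orbit.

The ring $Z$ is finite over the subalgebra generated by the elements $T_N(\alpha)^2=t_\alpha^2$, which $\phi$ permutes. So $z$ also has finite orbit.

Choose a power of $\phi$ that fixes $z$ and sends $y_k$ to $y_{k+M}$, where $M$ is a nonzero multiple of $2n$. It acts on $\operatorname{End}(E)$ as conjugation by some $\Theta\in GL(E)$. This operator commutes with $a,b,c,c'$, so it preserves each $E_j=\hat E_j/\mathfrak n\hat E_j$. Put $t=K(z)^M$, which is not a root of unity. By (6.3),
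$$\Theta\bar F_j=t\,\bar F_j\Theta,\qquad \Theta\bar G_j=t^{-1}\bar G_j\Theta.$$

Let $y\in E_j$ be an eigenvector of $\Theta$ with eigenvalue $\vartheta$. If $\bar F_jy\ne0$, the first relation shows that $t\vartheta$ is an eigenvalue of $\Theta$ on $E_{j+1}$. If $\bar F_jy=0$, then $y\in\operatorname{im}\bar G_j$ by (6.6), and the second relation gives the same conclusion.

Since $E_0\ne0$, the operator $\Theta$ has infinitely many distinct eigenvalues $\vartheta,t\vartheta,t^2\vartheta,\dots$ on the finite-dimensional space $E$. This contradiction proves Proposition 6.2, and with it Theorem C. ∎

## References

- [Ba] J. Barrett, *Skein spaces and spin structures*, Math. Proc. Cambridge Philos. Soc. 126 (1999).
- [BKL] W. Bloomquist, H. Karuo, T. Lê, *Degenerations of skein algebras and quantum traces*, arXiv:2308.16702.
- [BW] F. Bonahon, H. Wong, *Representations of the Kauffman bracket skein algebra I*, Invent. Math. 204 (2016).
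- [BG1] K. Brown, K. Goodearl, *Lectures on Algebraic Quantum Groups*, Birkhäuser, 2002.
- [BG2] K. Brown, I. Gordon, *Poisson orders, symplectic reflection algebras and representation theory*, J. Reine Angew. Math. 559 (2003).
- [BP] D. Bullock, J. Przytycki, *Multiplicative structure of Kauffman bracket skein module quantizations*, Proc. Amer. Math. Soc. 128 (2000).
- [FKL1] C. Frohman, J. Kania-Bartoszynska, T. Lê, *Unicity for representations of the Kauffman bracket skein algebra*, Invent. Math. 215 (2019).
- [FKL2] C. Frohman, J. Kania-Bartoszynska, T. Lê, *Sliced skein algebras and geometric Kauffman bracket*, arXiv:2310.06189.
- [GJS] I. Ganev, D. Jordan, P. Safronov, *The quantum Frobenius for character varieties and multiplicative quiver varieties*, arXiv:1901.11450.
- [Go] W. Goldman, *The symplectic nature of fundamental groups of surfaces*, Adv. Math. 54 (1984).
- [Hi] N. Hitchin, *The self-duality equations on a Riemann surface*, Proc. London Math. Soc. 55 (1987).
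- [HW] M. Huang, Z. Wang, *Generalized quantum cluster structure of reduced Lê–Roger–Yang skein algebras and their Frobenius maps*, arXiv:2610.04823.
- [Ka] H. Karuo, *On positivity of Roger–Yang skein algebras*, arXiv:2308.01282.
- [KK] H. Karuo, J. Korinman, *Azumaya loci of skein algebras*, arXiv:2211.13700.
- [KMW] H. Karuo, H.-B. Moon, H. Wong, *Center of generalized skein algebras*, arXiv:2501.10686.
- [Le] T. Lê, *On Kauffman bracket skein modules at roots of unity*, Algebr. Geom. Topol. 15 (2015).
- [Ma] J. Marché, *The Kauffman skein algebra of a surface at $\sqrt{-1}$*, arXiv:0802.0812.
- [Mu] G. Muller, *Skein and cluster algebras of marked surfaces*, Quantum Topol. 7 (2016).
- [RBC] A. Rapinchuk, V. Benyash-Krivetz, V. Chernousov, *Representation varieties of the fundamental groups of compact orientable surfaces*, Israel J. Math. 93 (1996).
- [Wh] J. P. Whang, *Global geometry on moduli of local systems for surfaces with boundary*, Compos. Math. 156 (2020).
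- [Yu1] T. Yu, *Center of the stated skein algebra*, arXiv:2309.14713.
- [Yu2] T. Yu, *Explicit representations and Azumaya loci of skein algebras of small surfaces*, arXiv:2312.00446.
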